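\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vep}{\varepsilon}

\title[Entropy of Lorenz-like classes]{Entropy of Lorenz-like classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Yang's theorem that a Lorenz-like class of a $C^1$ flow has positive
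topological entropy and has a neighborhood in which the flow is entropy expansive. The dimension is
arbitrary, the class need not be isolated, and the singularities need not be hyperbolic. The main
step is Ruelle's counting argument, run backwards in time inside a Bowen ball. It requires no
analysis of the flow near the singularities.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

In 1963 Lorenz~\cite{L63} found numerical evidence of a chaotic attractor for the equations
\[
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z.
\]
Geometric models were built in~\cite{ABS77,GW79}, and Tucker~\cite{Tu99} showed that they describe the
actual equations. The attractor is not uniformly hyperbolic, because its regular orbits accumulate on a
singularity. What survives is a contracted bundle together with a complementary bundle in which areas
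grow, a structure shared by all robust singular attractors in dimension three~\cite{MPP04}. We work
with the following notion from~\cite{Y}, which makes sense in every dimension.

\begin{definition}\label{d.lorenz}
Let $\phi_t$ be the flow of a $C^1$ vector field $X$ on a closed manifold $M$. A compact invariant
set $\Lambda$ containing both singular and regular points is a \emph{Lorenz-like class} if:
\begin{itemize}
\item[(a)] it is a chain recurrent class;
\item[(b)] it is \emph{Lyapunov stable}: every neighborhood of $\Lambda$ contains the forward orbit of
some smaller neighborhood;
\item[(c)] it is \emph{sectional-hyperbolic}: there are a dominated splitting $T_\Lambda M=E\oplus F$,
with $E$ uniformly contracted and $\dim F\geq2$, and constants $c,\lambda>0$ such that
\[
\big|\det(D\phi_t|_V)\big|\geq ce^{\lambda t}
\]
for all $t>0$, $x\in\Lambda$ and subspaces $V\subset F_x$ with $\dim V\geq2$.
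\end{itemize}
\end{definition}

Write $f=\phi_1$ and $B^+_\infty(x,\rho)=\{y\in M: d(f^nx,f^ny)\leq\rho\text{ for all }n\geq0\}$.
Our purpose is to give a simpler proof of~\cite[Theorem A]{Y}, in the following form.

\begin{main}\label{main.A}
Every Lorenz-like class $\Lambda$ of a $C^1$ flow satisfies $h_{top}(f,\Lambda)\geq\lambda>0$.
Moreover, the flow is entropy expansive in a neighborhood $O$ of $\Lambda$: there is $\rho>0$ such that
\[
h_{top}\big(f,B^+_\infty(x,\rho)\big)=0\quad\text{for every }x\in O.
\]
\end{main}

In~\cite{Y} entropy expansiveness is defined with two-sided Bowen balls. These are subsets of the balls
above, so they also have zero entropy. The consequences drawn in~\cite{Y} for homoclinic classes, generic
attractors and continuity of entropy need further arguments, which we do not revisit.

The proof in~\cite{Y} was developed further by Pacifico, F.~Yang and J.~Yang~\cite{PYY}, where the bound
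$\lambda$ is stated. It shows that the two-sided Bowen ball of a typical regular point lies in an orbit
segment, and then applies a criterion of Liao, Viana and Yang~\cite{LVY}. The hard part is to follow two
orbits past a singularity. This is done with two families of fake foliations, and non-hyperbolic
singularities call for a separate study. Expansiveness itself is known for three-dimensional
attractors~\cite{APPV09}, for attracting sets~\cite{AC} and for multi-singular hyperbolic
sets~\cite{PYYZ}, with hyperbolic singularities. Our argument does not describe Bowen balls as these works
do; it only computes their entropy. Positivity of the entropy was also proved by Arbieto, Morales and
L\'opez~\cite{AML}, through the entropy inequality for SRB-like measures of~\cite{CCE}.

Here is the idea. Two orbits that stay close can differ only in a direction near $F$, up to an
exponentially small error. For any invariant measure, $F$ has no negative Lyapunov exponent at almost every
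regular point, since a contracted vector and the flow direction would span a shrinking parallelogram.
So, inside a Bowen ball, the position of a point nearly determines its position $N$ steps earlier. The same
is true close to a singularity, for a trivial reason: there the point has barely moved. We therefore code
orbits \emph{from the future to the past}, and find that the information needed per unit time is zero.
The only property of singularities that enters is that they are fixed points.

The counting comes from Ruelle's inequality~\cite{Ru78}, and we apply it to empirical measures of separated
sets, as in Misiurewicz's proof of the variational principle~\cite{Mis76}. That Bowen balls lie along $F$ is
observed in~\cite{Y}, following~\cite{LVY}. The closest precedents for the method are the papers of D.~Yang
and Cao~\cite{YC} and of Cao, Liao and You~\cite{CLY}, which control tail entropy under a dominated splitting
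by Lyapunov exponents and time reversal. In~\cite{CLY} the derivative of the $N$th iterate is taken along the
central orbit of the Bowen ball, so the radius of the ball shrinks as $N\to\infty$. We take it along the orbits
being counted. Then only an auxiliary partition depends on $N$, and the radius stays fixed. A related
observation, that all the entropy is carried by $E$, was used by Liao, Tao, Tong and Yang~\cite{LTTY}.
With Ledrappier--Young theory they reprove a consequence of entropy expansiveness, the upper semi-continuity of
metric entropy, for $C^{1+\alpha}$ sectional-hyperbolic flows with hyperbolic singularities.

For positive entropy we keep the volume argument of~\cite{Y}. There one passes from neighborhoods of $\Lambda$
to $\Lambda$ by means of entropy expansiveness. We concatenate finite covers instead, in the manner of
Bowen~\cite{Bow72}, which makes the two halves of the theorem independent.

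Section~\ref{s.pre} contains a lemma on cones and a lemma on exponents. Apart from elementary facts, the only
results we quote are the persistence of dominated splittings and Oseledets' theorem, both stated there.
Section~\ref{s.positive} treats positive entropy, and Section~\ref{s.expansive} completes the proof of
Theorem~\ref{main.A}.

\section{Preliminary}\label{s.pre}

From now on $\Lambda$ is a non-empty sectional-hyperbolic compact invariant set, $k=\dim F$, and $\Sing(X)$ is the
set of zeros of $X$.

We embed $M$ smoothly in some $\RR^m$, and use the induced Riemannian metric and the distance $|x-y|$. This
changes lengths by a bounded factor, so it affects neither $\lambda$ nor any entropy. For a $C^1$ map
$G:M\to M$, extend $DG_p$ to $\RR^m$ by zero on $(T_pM)^\perp$. Composing $G$ with the projection of a tubular
neighborhood onto $M$, one sees that
\begin{equation}\label{e.taylor}
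G(q)-G(p)=DG_p(q-p)+o(|q-p|)\quad\text{uniformly in }p,q\in M.
\end{equation}

\subsection{Dominated splitting}\label{ss.dominated}

Let $g=f^T$, where the integer $T$ is so large that for $x\in\Lambda$, unit vectors $u\in E_x$, $v\in F_x$ and
$2$-planes $V\subset F_x$,
\begin{equation}\label{e.hyp}
|Dg_xu|<\tfrac12,\qquad |Dg_xu|<|Dg_xv|,\qquad \big|\det(Dg_x|_V)\big|>2.
\end{equation}

Dominated splittings persist~\cite[Appendix B.1]{BDV}: if $U_0$ is a small compact neighborhood of $\Lambda$,
the splitting extends to a dominated splitting on $K=\bigcap_{n\in\mathbb Z}g^n(U_0)$; every diffeomorphism
$C^1$ close to $g$ has one on its maximal invariant set in $U_0$; and the subspaces depend continuously on the
pair formed by the point and the diffeomorphism. We take $U_0$ so small that \eqref{e.hyp} holds on $K$.

For $x\in K$ let $P_x$ be the projection of $\RR^m$ onto $F_x$ with kernel $E_x\oplus(T_xM)^\perp$. Then
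\begin{equation}\label{e.commute}
P_{g^nx}\circ Dg^n_x=Dg^n_x\circ P_x\qquad(x\in K,\ n\in\mathbb Z).
\end{equation}
Extend $x\mapsto P_x$ to a continuous matrix-valued function on $M$; outside $K$ its values need not be
projections. Put $Q_x=I-P_x$ and define the closed cones
\[
\cC_x=\{v\in\RR^m:|Q_xv|\leq|P_xv|\}.
\]
Thus $|v|\leq2|P_xv|$ for $v\in\cC_x$, and $|v|\leq2|Q_xv|$ for $v\notin\cC_x$. We apply these cones to
\emph{chords} $z-y$ as well as to tangent vectors. Let $U_\delta=\{y\in M:\dist(y,\Lambda)\leq\delta\}$ for
$\delta>0$.

\begin{lemma}\label{l.cone}
For every small $\delta>0$ we have $U_\delta\subset U_0$, and the following holds for all $y\in U_\delta$ and
$z\in M$ with $|z-y|\leq\delta$:
\begin{itemize}
\item[(i)] if $z-y\in\cC_y$, then $gz-gy\in\cC_{gy}$;
\item[(ii)] if $z-y\notin\cC_y$, then $|Q_{gy}(gz-gy)|\leq\frac12|Q_y(z-y)|$.
\end{itemize}
\end{lemma}

\begin{proof}
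Otherwise one of the two items fails along a sequence of pairs $y_i\neq z_i$, both tending to a point
$x\in\Lambda$. We may assume that $(z_i-y_i)/|z_i-y_i|$ converges. Its limit is a unit vector of $T_xM$, which
we write as $u+v$ with $u\in E_x$ and $v\in F_x$. By \eqref{e.taylor},
$(gz_i-gy_i)/|z_i-y_i|\to Dg_xu+Dg_xv$.

If (i) fails, then $|u|\leq|v|$, so $v\neq0$, and $|Dg_xu|\geq|Dg_xv|$. If (ii) fails, then $|u|\geq|v|$, so
$u\neq0$, and $|Dg_xu|\geq\frac12|u|$. Both cases contradict \eqref{e.hyp}.
\end{proof}

\subsection{Entropy}

A set $S$ is \emph{$(n,\vep)$-separated} for $g$ if any two distinct points $y,z\in S$ satisfy
$|g^tz-g^ty|>\vep$ for some integer $0\leq t<n$. For $B\subset M$, not necessarily invariant, let $s_n(B,\vep)$ be
the largest cardinality of such a subset of $B$, and set
\[
h_{top}(g,B)=\sup_{\vep>0}\,\limsup_{n\to\infty}\frac1n\log s_n(B,\vep).
\]
The same definition applies to $f$, and $h_{top}(g,B)=T\,h_{top}(f,B)$ by uniform continuity. The entropy of the
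flow is by definition that of $f$.

We also use the Shannon entropy $H$ of random variables with finitely many values. A variable with $l$ values has
entropy at most $\log l$, with equality if it is uniform. Hence $H(\xi\mid\eta)$ is at most the mean of the
logarithm of the number of values that $\xi$ can take once $\eta$ is known. By the chain rule,
\begin{equation}\label{e.chain}
H(\eta_1,\dots,\eta_l)\leq H(\eta_l)+\sum_{i=1}^{l-1}H(\eta_i\mid\eta_{i+1}).
\end{equation}

\subsection{Ergodic theory for flows}

Let $\mu$ be a $g$-invariant probability on $K$, not necessarily ergodic. By Oseledets' theorem~\cite{Os68} for the
invertible cocycle $Dg|_F$, at $\mu$-almost every $p$ there are a number $\chi(p)$, the smallest exponent in $F$,
and a non-zero $v\in F_p$ with
\[
\lim_{n\to+\infty}\frac1n\log|Dg^n_pv|=\chi(p),\qquad
\lim_{N\to+\infty}\frac1N\log\big\|Dg^{-N}_p|_{F_p}\big\|=-\chi(p).
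\]
We measure backward growth along $F$ by the continuous functions
\[
a_N(p)=1+\big\|P_{g^{-N}p}\circ Dg_p^{-N}\big\|,\qquad p\in M.
\]

\begin{lemma}\label{l.exponent}
Every $g$-invariant probability $\mu$ on $K$ satisfies
\[
\lim_{N\to\infty}\frac1N\int_{M\setminus\Sing(X)}\log a_N\,d\mu=0.
\]
\end{lemma}

\begin{proof}
The field $X$ is bounded and $Dg$-invariant, hence so is its $E$-component on $K$. Since $Dg^{-1}$ expands $E$,
this component vanishes. So $X(p)\in F_p$ for $p\in K$.

Suppose that $X(p)\neq0$ and $\chi(p)<0$, and take $v$ as above. Then $Dg^n_pv\to0$, and \eqref{e.hyp} gives
\[
|v\wedge X(p)|\leq|Dg^n_pv\wedge X(g^np)|\longrightarrow0.
\]
Thus $X(p)$ is a multiple of $v$. It follows that $X(g^np)\to0$, so $p$ is not recurrent. By Poincar\'e
recurrence, $\chi\geq0$ almost everywhere outside $\Sing(X)$.

By \eqref{e.commute}, $1\leq a_N(p)\leq1+\|P_p\|\,\|Dg_p^{-N}|_{F_p}\|$ on $K$. Hence the functions
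$\frac1N\log a_N$ are uniformly bounded on $K$ and tend to zero almost everywhere outside $\Sing(X)$. Dominated
convergence ends the proof.
\end{proof}

\subsection{Lorenz-like classes}

Theorem~\ref{main.A} follows from two propositions, proved in Sections~\ref{s.positive} and~\ref{s.expansive}
respectively. Neither uses chain recurrence, and the second does not use Lyapunov stability.

\begin{proposition}\label{p.positive}
If $\Lambda$ is Lyapunov stable, then $h_{top}(f,\Lambda)\geq\lambda$.
\end{proposition}

\begin{proposition}\label{p.expansive}
Let $\delta$ be as in Lemma~\ref{l.cone}. If a non-empty set $B\subset M$ satisfies $g^j(B)\subset U_\delta$ and
$\diam g^j(B)\leq\delta$ for all $j\geq0$, then $h_{top}(g,B)=0$.
\end{proposition}

\section{Positive entropy}\label{s.positive}

Let $L=\max_{x\in\Lambda}\|P_x\|$, which does not depend on $T$, and let $J=\frac12(2L)^{-k}ce^{\lambda T}$.
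If $x\in\Lambda$ and $V\subset T_xM\cap\cC_x$ is a $k$-plane, then $P_x:V\to F_x$ has Jacobian at least $2^{-k}$.
So \eqref{e.commute} gives $L^k|\det(Dg_x|_V)|\geq2^{-k}ce^{\lambda T}$, that is, $|\det(Dg_x|_V)|\geq2J$. By
compactness, we can choose $\delta$ in Lemma~\ref{l.cone} so small that
\begin{equation}\label{e.jac}
\big|\det(Dg_y|_V)\big|\geq J\quad\text{for all }y\in U_\delta\text{ and all $k$-planes }V\subset T_yM\cap\cC_y,
\end{equation}
and that $\|P_y-P_x\|\leq\frac14$ whenever $|y-x|\leq\delta$. We write $\vol$ for $k$-dimensional volume.

\begin{lemma}\label{l.volume}
Let $A\subset M$ be a $k$-dimensional $C^1$ submanifold with $z-y\in\cC_y$ for all $y,z\in A$. Suppose that, for each
$0\leq j\leq n$, the set $g^j(A)$ lies within $\delta/2$ of a point of $\Lambda$. Then $\vol(A)\leq C_0J^{-n}$,
where $C_0$ is independent of $A$ and $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.cone}(i), $q-p\in\cC_p$ for all $p,q\in g^j(A)$ and $j\leq n$. Letting $q\to p$, we see that the
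tangent planes of $g^j(A)$ lie in the cones. So $\vol(g^nA)\geq J^n\vol(A)$ by \eqref{e.jac}.

Let $g^n(A)$ lie within $\delta/2$ of $x\in\Lambda$. For $p,q\in g^n(A)$,
\[
|q-p|\leq2|P_p(q-p)|\leq2|P_x(q-p)|+\tfrac12|q-p|.
\]
Thus $P_x$ maps $g^n(A)$ injectively, with $4$-Lipschitz inverse, into a ball of radius $L\delta/2$ in the
$k$-plane $F_x$. This bounds $\vol(g^nA)$ by a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.positive}]
Fix $N\geq1$ and an $(N+1,\delta/3)$-separated set $S\subset\Lambda$ of largest cardinality. The open sets
\[
O_x=\{y\in M:|g^jy-g^jx|<\delta/2\text{ for }0\leq j\leq N\},\qquad x\in S,
\]
cover $\Lambda$. Take an open $k$-disk $D\subset M$ through a point of $\Lambda$ and tangent to $F$ at that
point. If $D$ is small, then $z-y\in\cC_y$ for all $y,z\in D$. By Lyapunov stability we may also assume that all
forward iterates of $D$ stay in $\bigcup_{x\in S}O_x$.

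For each $l\geq1$, the disk is then covered by the $(\#S)^l$ relatively open sets
\[
D\cap\bigcap_{i=0}^{l-1}g^{-iN}(O_{x_i}),\qquad x_0,\dots,x_{l-1}\in S.
\]
Lemma~\ref{l.volume} applies to each of them with $n=lN$, so $0<\vol(D)\leq C_0(\#S)^lJ^{-lN}$. Letting
$l\to\infty$, we get $\#S\geq J^N$. As $N$ is arbitrary, $h_{top}(g,\Lambda)\geq\log J$. Hence
$h_{top}(f,\Lambda)\geq\frac1T\log J$ for every large $T$, and the right side tends to $\lambda$ as $T\to\infty$.
\end{proof}

\section{Entropy expansiveness}\label{s.expansive}

In this section $T$ is fixed and $\delta$ is given by Lemma~\ref{l.cone}. We first deduce the theorem from
Proposition~\ref{p.expansive}, and then prove the proposition.

\subsection{Proof of Theorem~\ref{main.A}}

The entropy bound is Proposition~\ref{p.positive}. By Lyapunov stability, $\Lambda$ has a neighborhood $O$ whose
forward orbit stays in $U_{\delta/2}$. For $x\in O$, the set $B=B_\infty^+(x,\delta/2)$ satisfies the hypotheses of
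Proposition~\ref{p.expansive}. Therefore $h_{top}(f,B)=\frac1Th_{top}(g,B)=0$. \qed

\subsection{Proof of Proposition~\ref{p.expansive}}

Let $B$ be as in the proposition. The next lemma says how well the present of a point of $B$ determines its past.
The scale $r$ depends on $N$, but $\delta$ does not.

\begin{lemma}\label{l.backward}
Let $N\geq1$. For every sufficiently small $r>0$ there is $j_0$ such that, for all $j\geq j_0$ and $y,z\in B$,
\[
|g^{j+N}z-g^{j+N}y|\leq r\quad\Longrightarrow\quad|g^jz-g^jy|\leq2a_N(g^{j+N}y)\,r.
\]
\end{lemma}

\begin{proof}
By \eqref{e.taylor} and the definition of $a_N$, if $r$ is small then
\[
\big|P_{g^{-N}p}(g^{-N}q-g^{-N}p)\big|\leq a_N(p)\,r\quad\text{for all }p,q\in M\text{ with }|q-p|\leq r.
\]
Put $v_i=g^iz-g^iy$. If $v_j\in\cC_{g^jy}$, then $|v_j|\leq2|P_{g^jy}v_j|$, and we apply this estimate to
$p=g^{j+N}y$ and $q=g^{j+N}z$.

Otherwise, Lemma~\ref{l.cone}(i) shows that $v_i\notin\cC_{g^iy}$ for all $0\leq i\leq j$. Then
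Lemma~\ref{l.cone}(ii) gives
\[
|v_j|\leq2|Q_{g^jy}v_j|\leq2^{1-j}\delta\max_{x\in M}\|Q_x\|,
\]
which is at most $r$ for large $j$, uniformly in $y$ and $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.expansive}]
Fix $\vep>0$ and let $S_n\subset B$ be $(n,\vep)$-separated sets of largest cardinality. We must show that
$h=\limsup\frac1n\log\#S_n$ is zero. Consider the averages of Dirac masses
\[
\mu_n=\frac1{n\,\#S_n}\sum_{y\in S_n}\sum_{j=0}^{n-1}\delta_{g^jy}.
\]
Pass to a subsequence along which $\frac1n\log\#S_n\to h$ and $\mu_n$ converges weakly to a probability $\mu$.
This measure is $g$-invariant and supported in $U_\delta\subset U_0$, hence in $K$. It is fixed before the choices
that follow.

\smallskip
\emph{The partition.} Fix $N\geq1$. Take $r$ as in Lemma~\ref{l.backward}, so small that
\begin{equation}\label{e.uc}
|q-p|\leq r\quad\Longrightarrow\quad|g^{-i}q-g^{-i}p|\leq\vep\quad\text{for }0\leq i<N.
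\end{equation}
The set
\[
W=\{p\in M:|g^{-N}p-p|<r\}
\]
is open and contains $\Sing(X)$. Define $b=1$ on $W$ and $b=a_N$ on $M\setminus W$. Since $a_N\geq1$ is continuous,
$b$ is bounded and upper semi-continuous. Partition $\RR^m$ by a grid of half-open cubes of diameter $r$, and let
$\cA$ be the finite partition of $M$ obtained by intersecting these cubes with $W$ and with $M\setminus W$.

Give $S_n$ the uniform probability. For $y\in S_n$ and $j\geq0$, let $\xi_j(y)$ be the element of $\cA$ that
contains $g^jy$.

\smallskip
\emph{One step backwards.} Let $j\geq j_0$, and let $y,z\in S_n$ satisfy $\xi_{j+N}(z)=\xi_{j+N}(y)$. Then
\[
|g^jz-g^jy|\leq3b(g^{j+N}y)\,r.
\]
Indeed, if the common element of $\cA$ lies in $W$, this is the triangle inequality, and otherwise it follows from
Lemma~\ref{l.backward}. For $s\geq1$, a ball of radius $3sr$ meets at most $2(6s\sqrt m+2)^m\leq C_1s^m$ elements of
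$\cA$, where $C_1=2(8\sqrt m)^m$. So, given that $\xi_{j+N}$ equals $\xi_{j+N}(y)$, the variable $\xi_j$ takes at most
$C_1b(g^{j+N}y)^m$ values. Averaging over $y$, we obtain
\begin{equation}\label{e.step}
H(\xi_j\mid\xi_{j+N})\leq\log C_1+\frac m{\#S_n}\sum_{y\in S_n}\log b(g^{j+N}y)\qquad(j\geq j_0).
\end{equation}

\smallskip
\emph{Counting.} Fix a residue class modulo $N$. The values $\xi_j(y)$, for $0\leq j<n+N$ in this class, determine
$y\in S_n$. Indeed, for each $0\leq t<n$ one of these $j$ lies in $[t,t+N)$, so by \eqref{e.uc} two points with the
same values are $\vep$-close at time $t$. The joint entropy of these variables is therefore $\log\#S_n$. Apply
\eqref{e.chain} to them and add over the $N$ residue classes:
\[
N\log\#S_n\leq N\log\#\cA+\sum_{j=0}^{n-1}H(\xi_j\mid\xi_{j+N}).
\]
The terms with $j<j_0$ are at most $\log\#\cA$, and the others are bounded by \eqref{e.step}. Hence
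\[
N\log\#S_n\leq n\log C_1+mn\int\log b\,d\mu_n+(N+j_0)\log\#\cA+mN\sup\log b.
\]
Divide by $nN$ and let $n\to\infty$ along the subsequence. Since $\log b$ is upper semi-continuous,
\[
h\leq\frac{\log C_1}N+\frac mN\int\log b\,d\mu
\leq\frac{\log C_1}N+\frac mN\int_{M\setminus\Sing(X)}\log a_N\,d\mu.
\]
Neither $C_1$ nor $\mu$ depends on $N$. By Lemma~\ref{l.exponent}, the right side tends to zero as $N\to\infty$.
Thus $h=0$.
\end{proof}

\begin{remark}
The same $\delta$ and $U_\delta$ can be used in Proposition~\ref{p.expansive} for all vector fields $X'$ that are
$C^1$ close to $X$. Let $K'$ and $P'$ be the maximal invariant set in $U_0$ and the projections for the time-$T$ map
of $X'$. By the continuity recalled in Subsection~\ref{ss.dominated}, \eqref{e.hyp} holds on $K'$, and
$\sup_{K'}\|P'-P\|\to0$ as $X'\to X$. Extending $P'-P$ by Tietze's theorem, we may assume that $P'\to P$ uniformly
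on $M$. The proof of Lemma~\ref{l.cone} is then unchanged if the vector field varies along the sequence and tends to
$X$, so one $\delta$ serves for all nearby fields. The remaining steps impose no condition on $\delta$. This gives
the robust entropy expansiveness that is stated in~\cite[Theorem A]{PYY} for hyperbolic singularities, with no
assumption on the singularities.
\end{remark}

\end{document}
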